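\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\G}{\mathcal{G}}

\title{Regular variation of joint exceedance probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
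We show that the Ledford--Tawn model for joint exceedances holds automatically for a large class of linear and nonlinear models. Let $\xi_1,\dots,\xi_n$ be Lipschitz, almost homogeneous functionals of finitely or infinitely many independent variables whose hazard rates vary regularly with index $p-1>-1$, or of L\'evy noise with exponential tails. On Pareto margins, their joint exceedance probabilities are then regularly varying in every direction, and the index is the value of an $\ell^p$ program. The program need not be convex, non-degenerate or uniquely solvable. A converse shows that the condition on the noise is necessary. For linear models we also identify the hidden limit measure, and for L\'evy-driven random fields we derive exact joint tail asymptotics.
\end{abstract}

\section{Introduction}

Many models for dependent risks are built from independent noise. The log-volatility of an asset is a linear or nonlinear filter of i.i.d.\ innovations, log-losses in a credit portfolio are linear combinations of factors, and non-Gaussian spatial models are kernel integrals of a L\'evy basis. Observations at different times or sites are typically asymptotically independent in these models. Classical multivariate regular variation then says only that joint exceedances are much rarer than single ones.

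To say how rare they are, let $q_i(x)$ be the $(1-1/x)$-quantile of the observation $\xi_i$. Ledford and Tawn \cite{LT96,LT97} (for $\omega_1=\dots=\omega_n=1$) and Wadsworth and Tawn \cite{WT13} (for general $\omega_i>0$) proposed to assume that
\begin{equation}\label{LT}
x\mapsto P\big(\xi_i>q_i(x^{\omega_i}),\ 1\le i\le n\big)\quad\text{is regularly varying.}
\end{equation}
For $n=2$ and $\omega_1=\omega_2=1$ the index is written as $-1/\eta$, and $\eta$ is called the coefficient of tail dependence. Property \eqref{LT} is what permits extrapolation from observed to unobserved levels, and it underlies hidden regular variation \cite{Re02}. We ask which models have it.

Known answers come from computing the probability asymptotically. Jan{\ss}en and Drees \cite{JD18} did this for power products $\prod_{j\le m}X_j^{a_{ij}}$ of independent regularly varying factors, that is, for linear combinations of finitely many variables with exponential tails. Their main theorem requires a linear program associated with $(a_{ij})$ to have a unique, non-degenerate solution. Their paper \cite{JD16} treats two products with non-negative exponents and applies the result to stochastic volatility. Bivariate models with one common factor are studied in \cite{EOW19}.

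Large deviations and limit sets \cite{No14,dV16,NW22} apply more widely, but they give the logarithm of the probability, which does not imply \eqref{LT}. Zhang, Bolin, Engelke and Huser \cite{ZBEH} obtain this logarithmic order for discretized L\'evy-driven fields and for Ornstein--Uhlenbeck processes. They describe the extremal dependence of L\'evy-driven moving averages as an open problem. More is known about a single linear functional: see \cite{EG80} for sums with exponential tails, \cite{Ro87,BKR93,KL05,AHLT17} for lighter tails, and \cite{WY10,Fa09} for infinitely divisible laws.

Our main result, Theorem \ref{main}, establishes \eqref{LT} without computing the probability. It covers exponential, Gaussian and all other Weibull-type noise, as well as L\'evy noise with exponential tails. There may be infinitely many factors and long memory. The $\xi_i$ may be nonlinear functionals, such as values of a threshold autoregression or minima of a random field over regions. Theorem \ref{converse} is a converse: if \eqref{LT} holds with $\eta\in(1/2,1)$ for first order moving maxima, then the noise belongs to our class.

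Two further theorems sharpen the conclusion for linear models. Theorem \ref{hrv} gives the limit measure. Theorem \ref{exact} gives exact asymptotics for L\'evy-driven fields, and is the counterpart of the formula in \cite{JD18} for a continuum of factors.

The proof of the main result compares two nearby thresholds by slightly enlarging the extreme noise variables. Such changes of measure are familiar from the Cameron--Martin formula and from Bismut's perturbation of jump sizes \cite{Bi83}. What makes the argument work here is that all optimal solutions of the program respond to the perturbation in the same way, so that we never need to know which of them occurs.

Section \ref{sec:noise} introduces the noise and the functionals. Section \ref{sec:main} contains the results and examples. Proofs are given in Section \ref{sec:proofs}, with auxiliary results collected in Section \ref{sec:aux}.

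\subsection*{Notations and conventions}
Vector inequalities are componentwise, $\one=(1,\dots,1)^T$, and $|\cdot|$ is the Euclidean norm. We put $\infty\cdot0=0$. Throughout, $(B,\|\cdot\|)$ is a separable Banach space, and $C$ is a finite constant whose value may change. We use the uniform convergence theorem, the characterization theorem, Potter's bounds and Karamata's theorem from Chapter 1 of \cite{BGT87}.

\section{Noise with regularly varying hazard rate}\label{sec:noise}

Fix $p>0$ and a continuous function $h:[0,\infty)\to(0,\infty)$ which is regularly varying with index $p-1$. Put $\psi(y)=\int_0^yh$ and $V=\psi^{-1}$. These functions are regularly varying with indices $p$ and $1/p$, and $yh(y)\sim p\psi(y)$.

\begin{definition}
The right tail of a random variable $Y$ has \emph{weight} $b\in(0,\infty)$ if $Y$ is unbounded above and
\begin{equation}\label{weight}
\lim_{y\to\infty}\frac{P(Y>y+\sigma/h(y))}{P(Y>y)}=e^{-b\sigma},\qquad\sigma\in\R .
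\end{equation}
It has weight $\infty$ if $\log P(Y>y)/\psi(y)\to-\infty$. We call $Y$ \emph{admissible} with weights $b^+,b^-\in(0,\infty]$ if these are the weights of the right tails of $Y$ and $-Y$.
\end{definition}

A finite weight means that $Y$ lies in the Gumbel domain of attraction with auxiliary function $1/(bh)$. No density is required. Tails $P(Y>y)\sim Ky^\beta e^{-by^p}$ have weight $b$ for $h(y)\sim py^{p-1}$. For $h\equiv1$, condition \eqref{weight} says that $e^Y$ is regularly varying with index $-b$.

We consider two kinds of random element $Z$ of $B$.

\begin{itemize}
\item[(D)] \emph{Discrete noise.} $Z=\sum_{j\ge1}Y_j\ba_j$ converges almost surely, where $\ba_j\in B$ and the $Y_j$ are independent and admissible with weights $b_j^\pm$. For each $\eps>0$,
\begin{equation}\label{tight}
\lim_{M\to\infty}\limsup_{u\to\infty}\frac1{\psi(u)}\log P\Big(\Big\|\sum_{j>M}Y_j\ba_j\Big\|>\eps u\Big)=-\infty .
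\end{equation}
\item[(L)] \emph{L\'evy noise.} Here $p=1$, $h\equiv1$ and $Z=Z_0+\sum_lY_l\,\bg(U_l)$. The pairs $(U_l,Y_l)$ form a Poisson process on $S\times\R$ with intensity $m\otimes\nu$. The measure $m$ is $\sigma$-finite, and $\nu$ is a multiple of an admissible law with weights $b^\pm$. The measurable kernel $\bg:S\to B$ has relatively compact range and $\int\|\bg\|\,dm<\infty$. The term $Z_0$ is independent of the Poisson process, and $Ee^{a\|Z_0\|}<\infty$ for all $a$.
\end{itemize}

Model (L) contains the integrals $\int\bg\,d\Lambda$ against a homogeneous L\'evy basis $\Lambda$ whose L\'evy measure has admissible tails. One takes for $\nu$ the L\'evy measure of the jumps with $|y|>1$ and puts everything else into $Z_0$. An infinitely divisible law whose L\'evy measure has bounded support has all exponential moments; see \cite[Theorem 25.17]{Sa99} and, for Banach spaces, \cite{dA80}.

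Condition \eqref{tight} is void for finitely many factors. In general it is mild.

\begin{lemma}\label{lem:tight}
Let the $Y_j$ be i.i.d.\ and admissible. Then \eqref{tight} holds in each of the following cases.
\begin{itemize}
\item[(i)] $\sum_j\|\ba_j\|<\infty$.
\item[(ii)] $B=\R^n$, $EY_1=0$, and for some $r\in(1,2]$ we have $\sum_j|\ba_j|^r<\infty$ and $\psi(y')/\psi(y)\le C(y'/y)^{r/(r-1)}$ for all $y'\ge y\ge1$.
\end{itemize}
\end{lemma}

The bound on $\psi$ in (ii) holds whenever $p<r/(r-1)$. In particular, square summability of the coefficients suffices for centered noise with $p<2$ or with $\psi(y)\asymp y^2$.

\begin{definition}
A function $\Phi:B\to\R$ is \emph{almost homogeneous} if it is Lipschitz and
\begin{equation}\label{hom}
|\Phi(\theta z)-\theta\Phi(z)|\le C|\theta-1|\qquad\text{for all }\theta>0,\ z\in B .
\end{equation}
\end{definition}

By \eqref{hom} and the Cauchy criterion, $\Phi^\infty(z)=\lim_{\theta\to\infty}\Phi(\theta z)/\theta$ exists. It is Lipschitz and positively homogeneous, and $|\Phi-\Phi^\infty|\le C$. The class contains constants, bounded linear functionals, norms and $\log\sum_ie^{z_i}$. It is closed under linear combinations, maxima and minima.

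\section{Joint extremal behavior of functionals of the noise}\label{sec:main}

Let $\Phi_1,\dots,\Phi_n$ be almost homogeneous and $\xi_i=\Phi_i(Z)$. A \emph{configuration} is a finite sum $\sum_jy_j\ba_j$ with real $y_j$. In model (D) the $\ba_j$ are the given coefficient vectors, each used at most once. In model (L) they are arbitrary points in the support of $m\circ\bg^{-1}$, and $b_j^\pm=b^\pm$. The \emph{cost} of the configuration is $\sum_jb_j(y_j)|y_j|^p$, where $b_j(y)=b_j^+$ for $y\ge0$ and $b_j(y)=b_j^-$ for $y<0$.

The event $Y_j\approx uy_j$ has probability roughly $\exp(-b_j(y_j)|y_j|^p\psi(u))$. Hence the event $\bxi>u\bc$ should be governed by the program
\begin{equation}\label{prog}
\gamma(\bc)=\inf\Big\{\sum_jb_j(y_j)|y_j|^p:\ \Phi_i^\infty\Big(\sum_jy_j\ba_j\Big)\ge c_i,\ 1\le i\le n\Big\},\qquad\bc\in(0,\infty)^n .
\end{equation}
Let $\gamma_i$ be the value of the program with the single constraint $\Phi_i^\infty\ge1$.

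\begin{theorem}\label{main}
Let $Z$ follow model (D) or (L), and assume that $\gamma(\one)<\infty$. Then $0<\gamma(\bc)<\infty$ for all $\bc\in(0,\infty)^n$, and the following statements hold.
\begin{itemize}
\item[(a)] Let $\bt=\bt(u)$ and $\bt'=\bt'(u)$ satisfy $\bt/u\to\bc$ and $p\psi(u)(t_i'/t_i-1)\to\sigma\in\R$ for all $i$, as $u\to\infty$. Then $\log P(\bxi>\bt)\sim-\gamma(\bc)\psi(u)$ and
\begin{equation}\label{ratio}
\frac{P(\bxi>\bt')}{P(\bxi>\bt)}\to e^{-\sigma\gamma(\bc)} .
\end{equation}
\item[(b)] The right tail of $\xi_i$ has weight $\gamma_i$. In particular, $\xi_i$ lies in the Gumbel domain of attraction.
\item[(c)] For all $\omega_1,\dots,\omega_n>0$, the function in \eqref{LT} is regularly varying with index $-\gamma(\bc)$, where $c_i=(\omega_i/\gamma_i)^{1/p}$.
\end{itemize}
\end{theorem}

\begin{remark}
The logarithmic statement in (a) is a standard large deviation estimate; the content of the theorem is \eqref{ratio}. The hypothesis $\gamma(\one)<\infty$ asks only that the program be feasible.

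For finitely many factors, coordinate functionals, $h\equiv1$, $b_j^+=1$ and $b_j^-=\infty$, \eqref{prog} is the linear program of \cite{JD18}. That paper needs only moment conditions on the factors which do not appear in the optimal solution, and it identifies the slowly varying function. Theorem \ref{main} does not identify this function. For one linear functional, part (b) extends the closure theorem of \cite{EG80} and the ratio limit theorem of \cite{Ro87}. The latter assumes a density $f(y)\sim Ky^\beta e^{-y^p}$ with $p>1$ and polynomially decaying, summable coefficients.
\end{remark}

The values $\eta=1/2$ and $\eta=1$ are those of independence and of asymptotic dependence. The intermediate values are the ones sought in \cite{JD16}. If even the simplest models are to produce them, the noise must be of the type considered here.

\begin{theorem}\label{converse}
Let $(Y_t)$ be i.i.d., non-negative and unbounded, with continuous distribution function $F$. For $a\in(0,1)$ put $\xi_t=\max(Y_t,aY_{t-1})$. The following are equivalent.
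\begin{itemize}
\item[(i)] The right tail of $Y_0$ has finite weight for some $p>0$ and some $h$ as in Section \ref{sec:noise}.
\item[(ii)] There is $a_0<1$ such that, for all $a\in(a_0,1)$, the pair $(\xi_0,\xi_1)$ satisfies \eqref{LT} for $\omega_1=\omega_2=1$ with some $\eta\in(1/2,1)$.
\end{itemize}
In this case $\eta=\max(a^p,1/2)$.
\end{theorem}

We turn to linear models. Theorem \ref{main} moves all thresholds in proportion. The next result moves them separately.

\begin{theorem}\label{hrv}
Consider model (D) with $B=\R^n$, $\bxi=Z$ and $\gamma(\one)<\infty$. Assume that all minimizing sequences of \eqref{prog} for $\bc=\one$ converge coordinatewise to the same sequence $(\kappa_j)$; this is always true if $p>1$. Call $j$ \emph{movable} if $\kappa_j\ne0$, or if $p>1$ and $Y_j$ has a positive $C^1$ density $f_j$ with $|f_j'(y)/f_j(y)|\le C_j(1+h(|y|))$.

If the $\ba_j$ with movable $j$ span $\R^n$, then
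\begin{equation}\label{hrvlim}
\lim_{u\to\infty}\frac{P(\bxi>u\one+\br/h(u))}{P(\bxi>u\one)}=e^{-\blam^T\br},\qquad\br\in\R^n .
\end{equation}
The vector $\blam\ge\mathbf 0$ is determined by $\blam^T\ba_j=\operatorname{sgn}(\kappa_j)b_j(\kappa_j)|\kappa_j|^{p-1}$ for all movable $j$, where the right-hand side is $0$ if $\kappa_j=0$.
\end{theorem}

For $h\equiv1$ and $\blam>\mathbf 0$, \eqref{hrvlim} is regular variation of $(e^{\xi_i})_i$ on $(0,\infty)^n$, with limit measure $\mu(\prod_i(c_i,\infty))=\prod_ic_i^{-\lambda_i}$.

Finally we determine the slowly varying function for L\'evy-driven fields. Let $\Lambda$ be a homogeneous L\'evy basis on $\R^d$ with finite mean. Assume that its L\'evy measure has a density $\ell(y)e^{-y}$ for large $y$, where $\ell$ is regularly varying with index $\beta$. Let $\bg:\R^d\to[0,\infty)^n$ be bounded and integrable, and put $\bxi=\int\bg\,d\Lambda$. Let $\mathcal K$ be the support of the image of Lebesgue measure under $\bg$. The following conditions take the place of uniqueness and non-degeneracy in \cite{JD18}.

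\begin{itemize}
\item[(E1)] There is $\blam\in(0,\infty)^n$ with $\blam^T\ba\le1$ on $\mathcal K$. Equality holds exactly at linearly independent points $\ba_1,\dots,\ba_k$, and $\sum_l\kappa_l\ba_l=\one$ for some $\kappa_1,\dots,\kappa_k>0$.
\item[(E2)] Put $\vartheta=\blam^T\bg$ and $O_l=\{s:|\bg(s)-\ba_l|<\rho\}$. For small $\rho>0$, each function
\[
f_l(y)=\ell(y)\int_{O_l}e^{-y(1-\vartheta(s))}\,ds
\]
is regularly varying with an index less than $-1$.
\item[(E3)] If $k<n$, then $O_l$ shrinks to a point $s_l$ as $\rho\downarrow0$, the kernel $\bg$ is $C^2$ near $s_l$, and $H_l=-\nabla^2\vartheta(s_l)$ is positive definite. The columns of $A=(\ba_1,\dots,\ba_k)$ and of the Jacobian matrices $D_l=D\bg(s_l)$ together span $\R^n$.
\end{itemize}

By (E1), $\sum_l\kappa_l\ba_l$ is an optimal configuration and $\blam$ solves the dual program. The optimal value is $\gamma=\sum_l\kappa_l=\blam^T\one$. Changing $\rho$ changes $f_l$ by an exponentially small amount. At a smooth non-degenerate maximum of $\vartheta$, Laplace's method gives
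\begin{equation}\label{laplace}
f_l(y)\sim\ell(y)(2\pi/y)^{d/2}(\det H_l)^{-1/2},
\end{equation}
so (E2) then means $\beta<d/2-1$. This includes gamma and variance gamma noise ($\beta=-1$) and normal inverse Gaussian noise ($\beta=-3/2$).

Put $\Delta=(\det A)^2$ if $k=n$. If $k<n$, let the columns of $U$ be an orthonormal basis of the orthogonal complement of the range of $A$, and put
\[
\Delta=\det(A^TA)\,\det\Big(\sum_{l=1}^k\kappa_l\,U^TD_lH_l^{-1}D_l^TU\Big)>0 .
\]

\begin{theorem}\label{exact}
Under (E1)--(E3) we have $Ee^{\blam^T\bxi}<\infty$ and, for every $\br\in\R^n$,
\begin{equation}\label{exactformula}
P(\bxi>u\one+\br)\sim\frac{Ee^{\blam^T\bxi}}{\lambda_1\cdots\lambda_n}\cdot\frac{\prod_{l=1}^kf_l(\kappa_lu)}{\sqrt{(2\pi u)^{n-k}\Delta}}\;e^{-\gamma u-\blam^T\br},\qquad u\to\infty .
\end{equation}
In particular, $(e^{\xi_i})_i$ is regularly varying on $(0,\infty)^n$ with index $-\gamma$.
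\end{theorem}

For $k=n$, formula \eqref{exactformula} has the same structure as that of \cite{JD18}. The case $k<n$ would be degenerate for finitely many factors. With a continuum of factors it arises naturally, because a large jump can adjust its position as well as its size. Each of the $n-k$ constraints met in this way costs a factor of order $u^{-1/2}$.

\begin{example}[Linear time series]
Let $\xi_t=\sum_j\alpha_jY_{t-j}$ with $\alpha\ne0$ and i.i.d.\ admissible noise, under either condition of Lemma \ref{lem:tight}. If both weights are finite, then \eqref{LT} holds for all finite sets of times and all directions. The same is true if $b^+<\infty$ and all $\alpha_j\ge0$. In the latter case, for $p>1$ and $q=p/(p-1)$, the minimax theorem turns \eqref{prog} into the following formula for the coefficient at lag $k$:
\[
\eta_k=\min_{0\le\theta\le1}\Big(\frac{\sum_j(\theta\alpha_j+(1-\theta)\alpha_{j+k})^q}{\sum_j\alpha_j^q}\Big)^{p-1}.
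\]
For $p=2$ this is the Gaussian value $(1+\mathrm{corr}(\xi_0,\xi_k))/2$.

Distinct shifts of $\alpha$ are linearly independent, as one sees from their Fourier transforms. So if $p>1$ and the noise has a density as in Theorem \ref{hrv}, then \eqref{hrvlim} also holds at every finite set of times.
\end{example}

\begin{example}[Nonlinear functionals]
Let $\xi_t=\phi(\xi_{t-1})+Y_t$ be a stationary threshold autoregression with i.i.d.\ admissible noise and $b^+<\infty$; see \cite{BFL09} for earlier results on its extremes. Assume that $\phi$ is continuous and has finitely many linear pieces, with slopes in $[-\rho,\rho]$ for some $\rho\in(0,1)$. Take $B=\ell^1(\mathbb Z)$, and let $\ba_j$ be $\rho^{|j|}$ times the $j$th unit vector. The function $\phi$ satisfies \eqref{hom} because $x\phi'(x)-\phi(x)$ is bounded. Iterating the recursion shows that each $\xi_t$ is an almost homogeneous functional of $Z$. Hence the margins lie in the Gumbel domain and \eqref{LT} holds at all lags. If $\xi_t$ is a log-volatility, the same applies to the log-variances $\log\sum_{t\in I}e^{2\xi_t}$ of several periods $I$.

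Next let $Z(s)=\int G(s-s')\,\Lambda(ds')$ have continuous paths on a compact set $T\subset\R^d$. Assume that $G\ge0$ is nonzero and continuous, that it has an integrable, radially decreasing majorant, and that the L\'evy measure has admissible tails with $b^+=1$. With $B=C(T)$ we find that $x\mapsto P(e^{Z(s)}>x\text{ for all }s\in T)$ is regularly varying. Its index is minus the capacity $\inf\{\mu(\R^d):\mu\ge0,\ G*\mu\ge1\text{ on }T\}$.
\end{example}

\begin{example}[Exact asymptotics]
Let $\bg(s)=(G(s-x_1),G(s-x_2))^T$ with $G(s)=e^{-|s|^2/2}$ and $r=|x_1-x_2|>0$, and let $\beta<d/2-1$. By symmetry we take $\lambda_1=\lambda_2$. The function $\vartheta$ has one non-degenerate maximum if $r<2$, and two if $r>2$. Theorem \ref{exact} gives
\[
P(\xi_1>u,\xi_2>u)\sim
\begin{cases}
K_r\,\ell(u)\,u^{-(d+1)/2}e^{-\gamma u},&r<2,\\
K_r\,\ell(u)^2\,u^{-d}e^{-\gamma u},&r>2,
\end{cases}
\]
with $\gamma=2/\max_s(G(s-x_1)+G(s-x_2))$ and an explicit constant $K_r>0$.

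For the Ornstein--Uhlenbeck process $\int_{-\infty}^se^{s'-s}\Lambda(ds')$ at times $s_1<\dots<s_n$, put $\rho_i=e^{s_i-s_{i+1}}$. Then $k=n$, $\Delta=1$ and $f_l(y)\sim\ell(y)/y$. Moreover $\kappa_1=\lambda_n=1$ and $\kappa_{i+1}=\lambda_i=1-\rho_i$ for $i<n$. Thus \eqref{exactformula} applies whenever $\beta<0$.
\end{example}

\section{Proofs and auxiliary results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main}}

By homogeneity, $\gamma(\bc)\le(\max_ic_i)^p\gamma(\one)<\infty$. Write
\[
L=\psi(u),\qquad\gamma=\gamma(\bc),\qquad\mathcal A=\{\bxi>\bt\},\qquad\Phi=\min_i\Phi_i^\infty/c_i .
\]
Again by homogeneity, a configuration $z$ with $\Phi(z)>0$ costs at least $\gamma\Phi(z)^p$.

\emph{Step 1: a lower bound.} Take a configuration $\sum_{j\in J}y_j\ba_j$ with all $y_j\ne0$, with $\Phi>1$, and with cost arbitrarily close to $\gamma$. In model (L) we may take the $\ba_j$ distinct and nonzero, since merging terms does not increase the cost. Let $\delta>0$.

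In model (D), require that $|Y_j-uy_j|\le\delta u$ for $j\in J$. In model (L), the sets $\{\|\bg-\ba_j\|<\delta\}$ are disjoint and have finite positive measure if $\delta$ is small. Require that the $j$th set contains exactly one point $U_l$, and that $|Y_l-uy_j|\le\delta u$ for this point. By Lemma \ref{lem:quant}, these requirements have probability at least $\exp(-(\text{cost}+o(1))L)$.

The remaining part of $Z$ is independent of them, and its norm is at most $\delta u$ with probability tending to one. For small $\delta$ and large $u$, these events together imply $\mathcal A$. Hence
\begin{equation}\label{lower}
P(\mathcal A)\ge e^{-(\gamma+o(1))L}.
\end{equation}

\emph{Step 2: localization.} Fix a small $\eps>0$ and take the representation
\[
Z=\sum_{j=1}^M\sum_{l=1}^{N_j}Q_j(\zeta_{jl})\,\bg_{jl}+R
\]
of Lemma \ref{lem:cells}, with $K=\gamma+1$. From now on, $C$ and the constants in $O(\cdot)$ do not depend on $\eps$ or on the representation. Terms $o(1)$ may depend on both, but they are uniform on the event $\G$ defined below. Put $T_j=\sum_l\zeta_{jl}$, $T=\sum_jT_j$, $N=\sum_jN_j$, and
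\[
\G=\big\{T\le(\gamma+\eps)L,\ \ N\le L/\sqrt{\log L},\ \ \|R\|\le\eps u\big\}.
\]
The variable $N$ is bounded or Poisson. Therefore $Ee^{aT}<\infty$ for all $a<1$, and $P(N>L/\sqrt{\log L})\le e^{-KL}$ for large $u$. Together with \eqref{lower} this gives, for large $u$,
\begin{equation}\label{Gc}
P(\G^c)\le e^{-(\gamma+\eps/2)L}=o(P(\mathcal A)).
\end{equation}

Let $\tau_j=T_j/L$ and $z=\sum_j\tau_j^{1/p}\bw_j$. This is a configuration of cost $T/L$. On $\G$ we have
\[
\frac1u\sum_lQ_j(\zeta_{jl})=\tau_j^{1/p}+o(1).
\]
In model (D) this follows from $N_j\le1$, from $Q_j\sim V$ and from $V(L)=u$. In model (L) it follows from $Q_j(t)\sim t$ and $N=o(u)$. Consequently
\begin{equation}\label{approx}
\|Z/u-z\|\le C\eps\quad\text{on }\G
\end{equation}
for large $u$. On $\mathcal A\cap\G$ we therefore have $\Phi(z)\ge1-C\eps$, and hence
\begin{equation}\label{Tconc}
|T/L-\gamma|\le C\eps\quad\text{on }\mathcal A\cap\G .
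\end{equation}
Markov's inequality for $e^{aT}$, \eqref{Gc} and \eqref{lower} now give $\log P(\mathcal A)=-(\gamma+o(1))L$.

For one fixed small $\eps$, the inequality $\Phi(z)\ge1/2$ forces $T\ge c_0L$ with some $c_0>0$. So $P(\mathcal A)$ is exponentially small in $L$, and \eqref{lower} shows that $\gamma>0$.

\emph{Step 3: a perturbation.} Fix $\sigma\in\R$. Choose $\delta>0$ so small that $M\delta\le\eps$ and
\begin{equation}\label{deltachoice}
\sup_{0<\tau\le\gamma+1}\big|(\tau-\delta)_+\tau^{1/p-1}-\tau^{1/p}\big|\cdot\sum_j\|\bw_j\|\le\eps .
\end{equation}
This is possible because the supremum tends to $0$ with $\delta$.

Condition on $\mathcal F=\sigma(N_j,\bg_{jl},R:j,l)$. The vector $\zeta=(\zeta_{jl})_{j\le M,\,l\le N_j}$ then has density $e^{-T}$ on $(0,\infty)^N$. A \emph{selection} $\bl$ chooses one index $l_j\le N_j$ for each $j$ with $N_j\ge1$. The weights
\[
\pi_\bl(\zeta)=\prod_{j:N_j\ge1}\frac{\zeta_{jl_j}}{T_j}
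\]
sum to one over all selections. Let $S_\bl$ be the map which adds
\[
x_j=\sigma(\tau_j-\delta)_+
\]
to $\zeta_{jl_j}$ for each such $j$ and leaves all other coordinates unchanged. For large $u$, the function $T_j\mapsto T_j+x_j$ is strictly increasing, with slope $1$ or $1+\sigma/L$. So $S_\bl$ is injective and piecewise linear, and its Jacobian is $1+o(1)$.

Call $\bl$ \emph{good} if $\zeta_{jl_j}\ge(\log L)^{1/4}$ for all $j$ with $\tau_j>\delta$. On $\G$, the selections which are not good have total weight at most $N(\log L)^{1/4}/(\delta L)=o(1)$. Let $\mathcal A_\bl$ be the part of $\mathcal A\cap\G$ on which $\bl$ is good. On $\mathcal A_\bl$ the $x_j$ are bounded, so $S_\bl\zeta\in(0,\infty)^N$. By \eqref{Tconc} and $M\delta\le\eps$,
\begin{equation}\label{dens}
\pi_\bl(S_\bl\zeta)=(1+o(1))\pi_\bl(\zeta),\qquad T(S_\bl\zeta)=T(\zeta)+\sigma\gamma+O(\eps)\qquad\text{on }\mathcal A_\bl .
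\end{equation}

Next we compute the effect of $S_\bl$ on $Z$. If $\tau_j\le\delta$, the $j$th block does not change. If $\tau_j>\delta$, then \eqref{Qj} gives
\[
Q_j(\zeta_{jl_j}+x_j)-Q_j(\zeta_{jl_j})=(x_j+o(1))\frac{V(\zeta_{jl_j})}{p\,\zeta_{jl_j}}=\frac u{pL}\big(x_j\tau_j^{1/p-1}+o(1)\big).
\]
For the last equality, note that $\zeta_{jl_j}=\tau_jL$ in model (D), while $V(t)=t$ and $p=1$ in model (L). Sum over $j$, and use \eqref{deltachoice}, Lemma \ref{lem:cells}(c) and \eqref{approx}. This yields
\[
\Big\|Z(S_\bl\zeta)-\Big(1+\frac\sigma{pL}\Big)Z(\zeta)\Big\|\le C\eps\,\frac uL\qquad\text{on }\mathcal A_\bl .
\]
Since $\Phi_i$ is Lipschitz and satisfies \eqref{hom}, we obtain $\xi_i(S_\bl\zeta)\ge(1+\sigma/(pL))\,\xi_i(\zeta)-C\eps u/L$ for large $u$. As $t_i\sim c_iu$, the map $S_\bl$ sends $\mathcal A_\bl$ into
\[
\mathcal A'=\Big\{\bxi>\Big(1+\frac{\sigma-C\eps}{pL}\Big)\bt\Big\}.
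\]

\emph{Step 4: the ratio limit.} A change of variables, \eqref{dens} and \eqref{Gc} give
\begin{align*}
P(\mathcal A')&=E\sum_\bl\int_{\mathcal A'}\pi_\bl\,e^{-T}d\zeta\ \ge\ E\sum_\bl\int_{S_\bl(\mathcal A_\bl)}\pi_\bl\,e^{-T}d\zeta\\
&\ge(1+o(1))e^{-\sigma\gamma-C\eps}\,E\sum_\bl\int_{\mathcal A_\bl}\pi_\bl\,e^{-T}d\zeta\ =\ (1+o(1))e^{-\sigma\gamma-C\eps}P(\mathcal A).
\end{align*}
Now let $\bt'$ and $\sigma$ be as in (a). Apply this bound with $\sigma+\eps_1$ in place of $\sigma$, where $\eps_1>0$, and choose $\eps$ with $C\eps<\eps_1$. Then $\mathcal A'\subset\{\bxi>\bt'\}$ for large $u$. Letting $\eps_1\downarrow0$ gives
\[
\liminf_{u\to\infty}\frac{P(\bxi>\bt')}{P(\bxi>\bt)}\ge e^{-\sigma\gamma}.
\]
The pair $(\bt',\bt)$ satisfies the assumptions of (a) with $-\sigma$. This gives the matching upper bound and proves (a).

For (b), apply (a) to the single functional $\Phi_i$, with $t=u$ and $t'=u+\sigma/h(u)$.

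For (c), fix $a>0$ and put $u=V(\log x)$, $t_i=q_i(x^{\omega_i})$ and $t_i'=q_i((ax)^{\omega_i})$. By (b), Lemma \ref{lem:quant} applies to $\xi_i$. It shows that $t_i/u\to(\omega_i/\gamma_i)^{1/p}$ and
\[
\frac{t_i'}{t_i}-1=\frac{\omega_i\log a+o(1)}{p\,\omega_i\log x}=\frac{\log a+o(1)}{p\psi(u)} .
\]
So \eqref{ratio} holds with $\sigma=\log a$, which is the assertion. \qed

\subsection{Proof of Theorem \ref{converse}}

Assume (i), with weight $1$ after rescaling $h$. Then the marginal programs have value $1$. The cheapest way to achieve $\max(y_0,ay_{-1})\ge1$ and $\max(y_1,ay_0)\ge1$ is either $y_0=1/a$ or $y_0=y_1=1$. Theorem \ref{main}(c) gives $1/\eta=\min(a^{-p},2)$, and (ii) follows.

Assume (ii) and fix $a\in(a_0,1)$. Write $\bar F=1-F$, $\bar G(y)=P(\xi_0>y)$ and $J(y)=P(\xi_0>y,\xi_1>y)$. Since $\bar G$ is continuous, $J(y)=\varphi(1/\bar G(y))$ for a function $\varphi$ which is regularly varying with index $-1/\eta\in(-2,-1)$. We have
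\[
\bar F(y)\le\bar G(y)\le\bar F(y)+\bar F(y/a),\qquad\bar F(y/a)\le J(y)\le\bar F(y/a)+2\bar F(y)^2 .
\]
From $1/\eta<2$ we get $J(y)\sim\bar F(y/a)$. From $1/\eta>1$ we then get $\bar G\sim\bar F$. Hence
\[
\bar F(y/a)\sim\varphi(1/\bar F(y)).
\]

Put $\chi(v)=-\log\bar F(e^v)$ and $w=-\log a$. The last display shows that $\chi(v+w)/\chi(v)\to1/\eta>1$, for all $w$ in an interval $(0,w_0)$. By the characterization theorem, $-\log\bar F$ is regularly varying with some index $p>0$, and $1/\eta=e^{pw}$. The uniform convergence theorem for $\varphi$ gives the following property. If $v_k,v_k'\to\infty$ and $\chi(v_k')-\chi(v_k)\to x\in\R$, then
\begin{equation}\label{incr}
\chi(v_k'+w)-\chi(v_k+w)\to xe^{pw}.
\end{equation}
By iteration, \eqref{incr} holds for all $w\ge0$.

Let $x>0$ and $v_k\to\infty$, and let $\delta_k$ be any solution of $\chi(v_k+\delta_k)-\chi(v_k)=x$. Then $\delta_k\to0$, because $p>0$. By \eqref{incr},
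\[
d_k(w):=\chi(v_k+w+\delta_k)-\chi(v_k+w)\to xe^{pw}\qquad\text{for each }w\ge0.
\]
We claim that $\sup_{[0,1]}d_k\le x':=xe^p+1$ for large $k$. Otherwise, along a subsequence, $d_k(w_k)>x'$ with $w_k\in[0,1]$. By continuity there is $\delta_k'\le\delta_k$ with $\chi(v_k+w_k+\delta_k')-\chi(v_k+w_k)=x'$. Monotonicity and \eqref{incr} give, for each $w\ge0$,
\[
d_k(w_k+w)\ge\chi(v_k+w_k+w+\delta_k')-\chi(v_k+w_k+w)\to x'e^{pw}.
\]
Pointwise convergence implies convergence in measure on $[0,2]$. So for large $k$ there is $w\in[0,1]$ with
\[
x'e^{pw}-\tfrac14\le d_k(w_k+w)\le xe^{p(w_k+w)}+\tfrac14 .
\]
This contradicts the choice of $x'$ and proves the claim.

By dominated convergence, $\int_0^1d_k\to x(e^p-1)/p$. On the other hand,
\[
\int_0^1d_k(w)\,dw=\int_0^{\delta_k}\big(\chi(v_k+1+w)-\chi(v_k+w)\big)\,dw\sim\delta_k(e^p-1)\chi(v_k).
\]
Hence $p\chi(v_k)\delta_k\to x$. The same holds for $x<0$, as one sees by exchanging $v_k$ and $v_k+\delta_k$. Since $\chi$ is monotone, it follows that
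\[
\chi\Big(v+\frac x{p\chi(v)}\Big)-\chi(v)\to x\qquad\text{for all }x\in\R .
\]
This is \eqref{weight} with $b=1$ and $h(y)=-p\log\bar F(y)/y$ for large $y$. This function is continuous and regularly varying with index $p-1$. \qed

\subsection{Proof of Theorem \ref{hrv}}

Let $p>1$ and $I_j(y)=b_j(y)|y|^p$. The feasible set is convex. So for two feasible points $y,y'$ of cost at most $\gamma(\one)+\eps$, and for every $j$,
\[
\tfrac12I_j(y_j)+\tfrac12I_j(y_j')-I_j\big(\tfrac12(y_j+y_j')\big)\le\eps .
\]
By strict convexity, all minimizing sequences have the same coordinatewise limit.

Now let $p>0$ and $\bt/u\to\one$. Use Step 2 of the proof of Theorem \ref{main}, with a representation that includes a given variable $Y_j$. On $\mathcal A\cap\G$, the configuration $z/(1-C\eps)$ is feasible and has cost at most $\gamma(\one)+C\eps$. Its $j$th coefficient is therefore close to $\kappa_j$ when $\eps$ is small. The $j$th coefficient of $z$ is $Y_j/u+o(1)$ if $Y_j$ falls on a side of finite weight, and it is $0$ otherwise. In the second case $Y_j/u$ is small outside an event of probability $o(P(\mathcal A))$. Thus, conditionally on $\bxi>\bt$, we have $Y_j/u\to\kappa_j$ in probability.

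Write $\br=\sum_{j\in J}r_j'\ba_j$ with a finite set $J$ of movable indices. Put $x_j=r_j'\operatorname{sgn}(\kappa_j)b_j(\kappa_j)|\kappa_j|^{p-1}$, with $x_j=0$ if $\kappa_j=0$. We perturb the variables in $J$ on the event that $Y_j/u=\kappa_j+o(1)$ for all $j\in J$.

If $\kappa_j\ne0$, write $|Y_j|$, given its sign, as the quantile transform of a standard exponential variable $\zeta_j$. Then $\zeta_j\sim b_j(\kappa_j)|\kappa_j|^p\psi(u)$. Replace $\zeta_j$ by $\zeta_j+x_j$. This multiplies the density by $e^{-x_j}$. By Lemma \ref{lem:quant} it moves $Y_j$ by $(r_j'+o(1))/h(u)$.

If $\kappa_j=0$, replace $Y_j$ by $Y_j+r_j'/h(u)$. This multiplies the density by $1+o(1)$, because $p>1$ implies $\sup_{y\le o(u)}(1+h(y))=o(h(u))$.

Altogether $\bxi$ moves by $(\br+o(1))/h(u)$. So for every $\eps>0$,
\[
P\big(\bxi>\bt+(\br-\eps\one)/h(u)\big)\ge\big(e^{-\sum_jx_j}+o(1)\big)P(\bxi>\bt).
\]
By \eqref{ratio}, the left-hand side is asymptotic to $e^{\eps\gamma(\one)}P(\bxi>\bt+\br/h(u))$. Let $\eps\downarrow0$, and apply the result to the pairs $(u\one,\br)$ and $(u\one+\br/h(u),-\br)$. It follows that the limit in \eqref{hrvlim} exists and equals $e^{-\sum_jx_j}$.

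In particular $\sum_jx_j$ depends only on $\br$, and it is linear in $\br$. This defines $\blam$, and $\br=\ba_j$ gives the stated equations. Finally, $\blam\ge\mathbf 0$ by monotonicity in $\br$. \qed

\subsection{Proof of Theorem \ref{exact}}

Fix a small $\rho$, subject to the requirements below. If $k<n$, we replace $O_l$ by the ball of radius $\rho$ around $s_l$; by (E3) this changes $f_l$ by an exponentially small amount. The $O_l$ are disjoint and have finite measure. We may assume that $\vartheta\ge1/2$ on them. Outside their union, $\vartheta$ is almost everywhere bounded away from $1$.

\emph{Step 1: change of measure.} Choose $y_0$ so large that the L\'evy measure has the locally bounded density $\ell(y)e^{-y}$ on $[y_0,\infty)$. Let $\Pi$ be the Poisson process of the jumps $(s,y)$ of $\Lambda$ in $\bigcup_lO_l\times(y_0,\infty)$, and write
\[
\bxi=W+\sum_{(s,y)\in\Pi}y\,\bg(s).
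\]
The vector $W$ is infinitely divisible and independent of $\Pi$. Let $\blam'$ be close to $\blam$. Then $\blam'^T\bg\ge0$, and $\blam'^T\bg$ is essentially bounded by a constant less than $1$ outside $\bigcup_lO_l$. Moreover, the set $\{|\bg|>1/y\}$ has measure at most $y\int|\bg|$. So $e^{\blam'^Tx}$ is integrable over $|x|>1$ with respect to the L\'evy measure of $W$. By \cite[Theorem 25.17]{Sa99}, $Ee^{\blam'^TW}<\infty$. By (E2), the measures
\[
\mu_l(ds,dy)=\ell(y)e^{-y(1-\vartheta(s))}\,ds\,dy\quad\text{on }O_l\times(y_0,\infty)
\]
are finite. Hence $Ee^{\blam^T\bxi}<\infty$.

Let $\tilde P$ have $P$-density proportional to $e^{\blam^T\bxi}$. Under $\tilde P$, the process $\Pi$ is Poisson with intensity $\sum_l\mu_l$. The vector $W$ is independent of it, and $|W|$ has a finite exponential moment. Put $F(\mathbf x)=e^{-\blam^T\mathbf x}1\{\mathbf x>\mathbf 0\}$, so that $\int F=1/\prod_i\lambda_i$. Then
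\[
P(\bxi>u\one+\br)=Ee^{\blam^T\bxi}\,e^{-\gamma u-\blam^T\br}\,\tilde EF_u,\qquad F_u=F(\bxi-u\one-\br).
\]
It remains to prove that $\tilde EF_u\sim a_u\int F$, where
\[
a_u=\big((2\pi u)^{n-k}\Delta\big)^{-1/2}\prod_lf_l(\kappa_lu).
\]
This function is regularly varying. Choose $\alpha$ with $u^{-\alpha}=o(a_u)$.

\emph{Step 2: each $O_l$ contains a large jump.} Let $\eps<\min(\kappa_1,\dots,\kappa_k,1/(3\gamma))$, and let $K_l$ be the number of points of $\Pi$ in $O_l\times[\eps u,u/\eps]$. We show that, for small $\eps$,
\begin{equation}\label{nojump}
\tilde E\big[F_u;\ \min_lK_l=0\big]=O(u^{-\alpha}).
\end{equation}
Since $F\le1$, we may restrict attention to the event that $F_u>u^{-\alpha}$ and $|W|\le\sqrt u$. On this event $\sum_\Pi y\,\bg(s)=u\one+o(u)$. Let $T_l$ be the sum of the sizes of the points in $O_l$. Taking the scalar product with $\blam$ gives $\sum_lT_l\le3\gamma u$. The $\ba_l$ are linearly independent and $\bg$ is close to $\ba_l$ on $O_l$. So $T_l\ge\kappa_lu/2$ for all $l$, provided $\rho$ is small.

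Suppose that $K_l=0$. Then all points in $O_l$ have size less than $\eps u$. So $O_l$ contains either at least $\kappa_l\sqrt u/4$ points, or at least $\kappa_l/(4\eps)$ points of size greater than $\sqrt u$. The first event has superpolynomially small probability. By (E2), $\mu_l\{y>\sqrt u\}\le u^{-\delta}$ for some $\delta>0$ and all large $u$. So the second event has probability at most $u^{-\delta\kappa_l/(4\eps)}$. This proves \eqref{nojump}. We now fix $\eps$.

\emph{Step 3: a local estimate for $k$ large jumps.} For points $(s_l',y_l)\in O_l\times[\eps u,u/\eps]$, $1\le l\le k$, put $\Psi=\sum_ly_l\,\bg(s_l')$. Define
\[
I_u(\mathbf x)=\int F(\Psi-u\one+\mathbf x)\,d(\mu_1\otimes\dots\otimes\mu_k),
\]
where the integral is over these points. We claim that, for large $u$,
\begin{equation}\label{local}
\sup_{\mathbf x\in\R^n}I_u(\mathbf x)\le Ca_u,\qquad\text{and}\qquad I_u(\mathbf x)\sim a_u\int F\quad\text{for each fixed }\mathbf x .
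\end{equation}

First let $k=n$. For fixed $s'$, the map $y\mapsto\Psi$ is linear. Its matrix $A(s')$ is close to $A$, and so is invertible for small $\rho$. Substituting $\mathbf v=\Psi-u\one+\mathbf x$ gives
\[
I_u(\mathbf x)=\int F(\mathbf v)\int|\det A(s')|^{-1}\prod_l\ell(y_l)e^{-y_l(1-\vartheta(s_l'))}1\{\eps u\le y_l\le u/\eps\}\,ds'\,d\mathbf v,
\]
where $y=A(s')^{-1}(u\one+\mathbf v-\mathbf x)$. The inner integral is at most $C\prod_lf_l(\eps u)\le Ca_u$.

Now fix $\mathbf v$ and $\mathbf x$. For each $\rho'>0$, the points with $|\bg(s_l')-\ba_l|\ge\rho'$ for some $l$ contribute an exponentially small amount. For the other points, $A(s')$ and $y/u$ are arbitrarily close to $A$ and $(\kappa_l)_l$ if $\rho'$ is small. The functions $\ell$ and $f_l/\ell$ are regularly varying, and the exponential factor is monotone in $y_l$. Hence the inner integral is asymptotic to $|\det A|^{-1}\prod_lf_l(\kappa_lu)=a_u$. Dominated convergence gives \eqref{local}.

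Now let $k<n$. Substitute $z_l=y_l(s_l'-s_l)$, and put $z=(z_1,\dots,z_k)$ and $D=(D_1,\dots,D_k)$. Then
\[
\Psi=Ay+Dz+\mathcal R(y,z),\qquad\mathcal R(y,z)=\sum_ly_l\big(\bg(s_l+z_l/y_l)-\ba_l-D_lz_l/y_l\big).
\]
On the convex set $\{|z_l|<\rho y_l,\ 1\le l\le k\}$, the derivative of $\mathcal R$ is $O(\rho)$. By (E3) we can split $z$ into $n-k$ coordinates $z'$ and $kd-n+k$ coordinates $z''$ such that $(A,D')$ is invertible; here $Dz=D'z'+D''z''$. For small $\rho$ and fixed $z''$, the map $(y,z')\mapsto\Psi$ is then injective, and its Jacobian is bounded away from zero.

For small $\rho$ we also have $1-\vartheta(s)\ge c|s-s_l|^2$ on $O_l$. So on the domain of integration, the density of $\mu_1\otimes\dots\otimes\mu_k$ in the variables $(y,z)$ satisfies
\begin{equation}\label{denslocal}
\prod_l\ell(y_l)\,y_l^{-d}\,e^{-y_l(1-\vartheta(s_l+z_l/y_l))}\le C\ell(u)^ku^{-kd}e^{-c\eps|z''|^2/u}.
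\end{equation}
Change variables to $\mathbf v=\Psi-u\one+\mathbf x$ and $w''=z''/\sqrt u$. Then \eqref{denslocal} and \eqref{laplace} give
\[
I_u(\mathbf x)\le C\ell(u)^ku^{-kd}u^{(kd-n+k)/2}\le Ca_u .
\]

Fix $\mathbf x$, $\mathbf v$ and $w''$. Within distance $O(\sqrt u)$ of $(y,z)=(u\kappa,0)$, the remainder $\mathcal R$ is bounded and its derivative is $O(u^{-1/2})$. By the contraction principle, for large $u$ the corresponding point $(y,z')$ exists and lies within this distance. Thus $y/u\to\kappa$. Moreover $z/\sqrt u\to w=(w',w'')$, where $w'$ is determined by $U^TDw=0$. The Jacobian tends to $|\det(A,D')|=\sqrt{\det(A^TA)}\,|\det(U^TD')|$. By \eqref{denslocal} and dominated convergence,
\[
I_u(\mathbf x)\sim\int F\cdot\frac{u^{(kd-n+k)/2}\prod_l\ell(\kappa_lu)(\kappa_lu)^{-d}}{\sqrt{\det(A^TA)}}\cdot\frac1{|\det(U^TD')|}\int\exp\Big(-\sum_l\frac{w_l^TH_lw_l}{2\kappa_l}\Big)dw'' .
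\]
The last factor equals $\prod_l(2\pi\kappa_l)^{d/2}(\det H_l)^{-1/2}$ times the density at $0$ of $U^T\sum_lD_l\mathcal N_l$, where the $\mathcal N_l$ are independent $N(0,\kappa_lH_l^{-1})$ vectors. This density is $((2\pi)^{n-k}\Delta/\det(A^TA))^{-1/2}$. In view of \eqref{laplace}, the right-hand side is asymptotic to $a_u\int F$. This proves \eqref{local}.

\emph{Step 4: conclusion.} The multivariate Mecke equation \cite[Theorem 4.4]{LP18} evaluates a sum over $k$-tuples of Poisson points by adding $k$ points to the process and integrating against the intensity. It gives
\begin{align*}
\tilde E\Big[F_u\prod_lK_l\Big]&=\tilde E\,I_u(\bxi-\br),\\
\tilde E\Big[F_u\prod_lK_l;\ \max_lK_l\ge2\Big]&=\tilde E\big[I_u(\bxi-\br);\ \max_lK_l\ge1\big].
\end{align*}
The law of $\bxi$ under $\tilde P$ does not depend on $u$. By \eqref{local} and dominated convergence, the first expression is asymptotic to $a_u\int F$. The second is at most $Ca_u\tilde P(\max_lK_l\ge1)=o(a_u)$. Hence $\tilde E[F_u;\min_lK_l\ge1]\sim a_u\int F$. Together with \eqref{nojump}, this proves \eqref{exactformula}. \qed

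\subsection{Auxiliary results}\label{sec:aux}

The first lemma is the usual quantile form of the Gumbel domain condition.

\begin{lemma}\label{lem:quant}
Let the right tail of $Y$ have weight $b<\infty$, and put $Q(t)=\inf\{y:P(Y>y)\le e^{-t}\}$. Then $-\log P(Y>y)\sim b\psi(y)$ and $Q(t)\sim b^{-1/p}V(t)$. Locally uniformly in $x$,
\[
Q(t+x)-Q(t)=(x+o(1))\frac{Q(t)}{pt},\qquad t\to\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{weight} and monotonicity, $P(Y\ge y)\sim P(Y>y)$. Hence $P(Y>Q(t))\sim e^{-t}$. Inverting \eqref{weight} gives
\[
Q(t+x)-Q(t)=\frac{x+o(1)}{b\,h(Q(t))},
\]
and this is locally uniform by monotonicity. Since $1/h(y)=o(y)$, it follows that $\psi(Q(t+1))-\psi(Q(t))\to1/b$. Therefore $\psi(Q(t))\sim t/b$, which gives the first two assertions. The third follows from $b\,h(Q(t))\sim pb\,\psi(Q(t))/Q(t)\sim pt/Q(t)$.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $Z$ follow model (D) or (L), and let $\eps,K>0$. There are $\bw_1,\dots,\bw_M\in B$ and a representation in law
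\[
Z=\sum_{j=1}^M\sum_{l=1}^{N_j}Q_j(\zeta_{jl})\,\bg_{jl}+R
\]
with the following properties.
\begin{itemize}
\item[(a)] The $\zeta_{jl}$ are i.i.d.\ standard exponential, and independent of all $N_j$, all $\bg_{jl}$ and $R$.
\item[(b)] The $Q_j$ are non-negative and non-decreasing. Locally uniformly in $x$,
\begin{equation}\label{Qj}
Q_j(t)\sim V(t),\qquad Q_j(t+x)-Q_j(t)=(x+o(1))\frac{V(t)}{pt},\qquad t\to\infty .
\end{equation}
\item[(c)] In model (D), $N_j\le1$ and $\bg_{jl}=\bw_j$. In model (L), the $N_j$ are independent Poisson variables and $\|\bg_{jl}-\bw_j\|\le\eps$.
\item[(d)] $P(\|R\|>\eps u)\le e^{-K\psi(u)}$ for large $u$.
\item[(e)] If $\tau_j\ge0$, with $\tau_j=0$ whenever $N_j=0$, then $\sum_j\tau_j^{1/p}\bw_j$ is a configuration of cost $\sum_j\tau_j$.
\end{itemize}
\end{lemma}

\begin{proof}
In model (D), take any $M_0$ so large that the limit superior in \eqref{tight}, with $\eps/2$ in place of $\eps$, is less than $-K-1$. We create one block for each $i\le M_0$ and each sign $\pm$ with $b=b_i^\pm<\infty$. For this block put
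\[
N_j=1\{\pm Y_i>0\},\qquad\bw_j=\pm b^{-1/p}\ba_i,\qquad Q_j=b^{1/p}Q,
\]
where $Q$ is the function of Lemma \ref{lem:quant} for the law of $|Y_i|$ given $\pm Y_i>0$. The remainder $R$ consists of the terms with $i>M_0$ and of the finitely many sides with infinite weight. This gives (a)--(d). At most one of the two blocks of a variable is nonempty, which gives (e).

In model (L), choose $a>K/\eps$ and $\delta>0$ with $a\delta<\min(b^+,b^-)$. The set $\{\|\bg\|>\delta\}$ has finite measure. Up to a null set, split it into finitely many sets of positive measure, on each of which $\bg$ is within $\eps\min(b^+,b^-)$ of a point $\ba$ in the support of $m\circ\bg^{-1}$. We create one block for each of these sets and each sign with $b=b^\pm<\infty$. It consists of the Poisson points $(U,Y)$ with $U$ in the set and $\pm Y>0$. Put
\[
\bw_j=\pm\ba/b,\qquad\bg_{jl}=\pm\bg(U)/b,\qquad Q_j=bQ,
\]
where $Q$ belongs to the law of $|Y|$ given the sign. Then (a)--(c) and (e) hold.

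Let $R$ consist of $Z_0$ and all other points. The exponential formula for Poisson processes gives
\[
Ee^{a\|R\|}\le Ee^{a\|Z_0\|}\exp\Big(\int\big(e^{a|y|\,\|\bg(s)\|}-1\big)\,m(ds)\,\nu(dy)\Big),
\]
where the integral is over the pairs $(s,y)$ outside the blocks. For such a pair, either $\|\bg(s)\|\le\delta$ or $y$ does not lie on a side of finite weight. By convexity the integrand is at most $C\|\bg(s)\|$ times a $\nu$-integrable function of $y$. So $Ee^{a\|R\|}<\infty$, and (d) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tight}]
Write $\|\cdot\|_k$ for the $L^k$ norm. By Lemma \ref{lem:quant}, $P(|Y_1|>y)\le Ce^{-c\psi(y)}$. So $|Y_1|$ is stochastically dominated by $V(C(1+\zeta))$ with $\zeta$ standard exponential. For $k\ge1$, Potter's bounds show that this is at most $CV(k)(1+\zeta/k)^{1+1/p}$. Hence $\|Y_1\|_k\le CV(k)$.

Let $R_M=\|\sum_{j>M}Y_j\ba_j\|$. It suffices to show that
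\begin{equation}\label{mom}
\|R_M\|_{2k}\le\delta_MV(2k)\quad\text{for all }k\in\mathbb N,\qquad\text{where }\delta_M\to0 .
\end{equation}
Indeed, choose $2k\sim K\psi(u)$, so that $V(2k)\sim K^{1/p}u$. For large $M$ and $u$, Markov's inequality then gives $P(R_M>\eps u)\le e^{-2k}$.

In case (i), \eqref{mom} follows from Minkowski's inequality. In case (ii) we use an elementary bound in the spirit of \cite{GK95}. Consider one coordinate $\sum_jc_jY_j$ of the remainder. By symmetrization we may assume that the $Y_j$ are symmetric. The assumption on $\psi$ gives $V(2l)\le CV(2k)(l/k)^{1-1/r}$ for $1\le l\le k$. Put $\bar c=(\sum_j|c_j|^r)^{1/r}$ and $\pi_j=(|c_j|/\bar c)^r$. Expanding the power, and summing over all $(k_j)$ with $\sum_jk_j=k$, we obtain
\[
E\Big(\sum_jc_jY_j\Big)^{2k}=\sum_{(k_j)}\frac{(2k)!}{\prod_j(2k_j)!}\prod_jc_j^{2k_j}EY_1^{2k_j}\le\big(C\bar c\,V(2k)\big)^{2k}\sum_{(k_j)}\Big(\prod_{j:k_j>0}\Big(\frac{\pi_jk}{k_j}\Big)^{k_j}\Big)^{2/r}.
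\]
Here we used $(l/e)^l\le l!\le l^l$. By the same inequalities, the inner product is at most $e^kk!\prod_j\pi_j^{k_j}/k_j!$. Since $2/r\ge1$, the multinomial theorem bounds the last sum by $e^{2k/r}$. This proves \eqref{mom}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{dA80} A.\ de Acosta (1980). Exponential moments of vector valued random series and triangular arrays. \emph{Ann.\ Probab.} 8.
\bibitem{AHLT17} S.\ Asmussen, E.\ Hashorva, P.\,J.\ Laub and T.\ Taimre (2017). Tail asymptotics of light-tailed Weibull-like sums. \emph{Probab.\ Math.\ Statist.} 37.
\bibitem{BKR93} A.\,A.\ Balkema, C.\ Kl\"uppelberg and S.\,I.\ Resnick (1993). Densities with Gaussian tails. \emph{Proc.\ London Math.\ Soc.} 66.
\bibitem{BGT87} N.\,H.\ Bingham, C.\,M.\ Goldie and J.\,L.\ Teugels (1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem{Bi83} J.-M.\ Bismut (1983). Calcul des variations stochastique et processus de sauts. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete} 63.
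\bibitem{BFL09} C.\ Brachner, V.\ Fasen and A.\ Lindner (2009). Extremes of autoregressive threshold processes. \emph{Adv.\ Appl.\ Probab.} 41.
\bibitem{EG80} P.\ Embrechts and C.\,M.\ Goldie (1980). On closure and factorization properties of subexponential and related distributions. \emph{J.\ Austral.\ Math.\ Soc.\ Ser.\ A} 29.
\bibitem{EOW19} S.\ Engelke, T.\ Opitz and J.\,L.\ Wadsworth (2019). Extremal dependence of random scale constructions. \emph{Extremes} 22.
\bibitem{Fa09} V.\ Fasen (2009). Extremes of L\'evy driven mixed MA processes with convolution equivalent distributions. \emph{Extremes} 12.
\bibitem{GK95} E.\,D.\ Gluskin and S.\ Kwapie\'n (1995). Tail and moment estimates for sums of independent random variables with logarithmically concave tails. \emph{Studia Math.} 114.
\bibitem{JD16} A.\ Jan{\ss}en and H.\ Drees (2016). A stochastic volatility model with flexible extremal dependence structure. \emph{Bernoulli} 22.
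\bibitem{JD18} A.\ Jan{\ss}en and H.\ Drees (2018). Joint exceedances of random products. \emph{Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.} 54.
\bibitem{KL05} C.\ Kl\"uppelberg and A.\ Lindner (2005). Extreme value theory for moving average processes with light-tailed innovations. \emph{Bernoulli} 11.
\bibitem{LP18} G.\ Last and M.\ Penrose (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\bibitem{LT96} A.\,W.\ Ledford and J.\,A.\ Tawn (1996). Statistics for near independence in multivariate extreme values. \emph{Biometrika} 83.
\bibitem{LT97} A.\,W.\ Ledford and J.\,A.\ Tawn (1997). Modelling dependence within joint tail regions. \emph{J.\ R.\ Stat.\ Soc.\ Ser.\ B} 59.
\bibitem{No14} N.\ Nolde (2014). Geometric interpretation of the residual dependence coefficient. \emph{J.\ Multivariate Anal.} 123.
\bibitem{NW22} N.\ Nolde and J.\,L.\ Wadsworth (2022). Linking representations for multivariate extremes via a limit set. \emph{Adv.\ Appl.\ Probab.} 54.
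\bibitem{Re02} S.\,I.\ Resnick (2002). Hidden regular variation, second order regular variation and asymptotic independence. \emph{Extremes} 5.
\bibitem{Ro87} H.\ Rootz\'en (1987). A ratio limit theorem for the tails of weighted sums. \emph{Ann.\ Probab.} 15.
\bibitem{Sa99} K.\ Sato (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\bibitem{dV16} C.\ de Valk (2016). Approximation and estimation of very small probabilities of multivariate extreme events. \emph{Extremes} 19.
\bibitem{WT13} J.\,L.\ Wadsworth and J.\,A.\ Tawn (2013). A new representation for multivariate tail probabilities. \emph{Bernoulli} 19.
\bibitem{WY10} T.\ Watanabe and K.\ Yamamuro (2010). Ratio of the tail of an infinitely divisible distribution on the line to that of its L\'evy measure. \emph{Electron.\ J.\ Probab.} 15.
\bibitem{ZBEH} Z.\ Zhang, D.\ Bolin, S.\ Engelke and R.\ Huser (2023). Extremal dependence of moving average processes driven by exponential-tailed L\'evy noise. arXiv:2307.15796.
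\end{thebibliography}

\end{document}
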